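# Thickness selection and the entropic barrier in the three-dimensional Sadler-Gilmer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doye and Frenkel found numerically that the crystal thickness in the two-dimensional Sadler-Gilmer model is attracted to a value close to the minimum stable thickness, $l_{\min}$. We prove that such an attractor exists at small supercooling $\Delta T$ in the three-dimensional model, where $W$ rows of stems interact along the growth face. The width $W$ may grow logarithmically with $1/\Delta T$. At fixed $W$ we obtain the asymptotic thickness distribution and growth rate. The thickness exceeds $l_{\min}$ by an amount proportional to $\Delta T^{-1/3}$, and the entropic barrier is of order $W/\Delta T$. For wider crystals with strong interactions, a typical layer lies within a power of $\log(1/\Delta T)$ of $l_{\min}$. None of these results depends on how the free energy is apportioned between attachment and detachment.

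## I. INTRODUCTION

The thickness of a chain-folded polymer lamella is set during growth, and lies a little above the smallest value, $l_{\min}$, at which the crystal is stable. Lauritzen and Hoffman attributed this to a barrier for nucleating new layers [1]. Sadler and Gilmer (SG) introduced a lattice model in which the barrier comes instead from tapered configurations of the crystal edge, which must be undone before growth can continue [2]. Their original model was three-dimensional. Much of the later work concerns a single two-dimensional slice of it [3].

Doye and Frenkel solved the rate equations of the slice numerically [4]. They found that the thickness of successive layers converges to a fixed point, which they traced to the instability of short stems and the cost of overhangs. They also reported convergence in three-dimensional simulations. This left open whether convergence can be proved, how far the attractor lies from $l_{\min}$, and what lateral interactions do to the thickness and the barrier.

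Related theory has since been developed for copolymerization, where a sequence also changes only at its tip. Gaspard and Andrieux solved the rate equations for finitely many monomer types [5], and rigorous laws of large numbers are now available [6]. This work relies on the configurations forming a tree, a property that is lost as soon as there are two rows. Gates and Westcott proved steady growth for interacting rows [7], but in solid-on-solid models without pinned stems of variable length.

Here we treat $W$ interacting rows. We prove that there is a unique attracting steady state, locate its thickness, and calculate the exponent of the growth rate. The central step is a strengthened form of the second law, in which thick layers must dissipate free energy.

Several tools are borrowed. These are electrical networks and renewal times [8], path inequalities [9], the hole-filling iteration [10] and the contour argument for solid-on-solid surfaces [11]. The ordinary second law for a growing sequence is due to Andrieux and Gaspard [12]. The Airy distribution that we meet is known for equilibrium walks pressed against a wall [13]. In our case the wall is produced by the kinetics.

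## II. METHODS

**The model.** The crystal has rows $x=1,\dots,W$, with periodic boundary conditions. Row $x$ contains $N_x$ stems, of lengths $h_1(x),\dots,h_{N_x}(x)\ge1$, and we put $h_n(x)=0$ for $n>N_x$. The layers $h_n$ are counted from a fixed seed layer $h_0$. All stems stand on a common plane, and their lengths are unbounded. Each row has the three moves of Ref. 4: its outermost stem can gain a unit or lose one, or a new stem of length one can be started.

Adjacent units, including those in different rows, have energy $-\epsilon$. A fold costs $\epsilon_f\ge0$, and the entropy of melting is $3\epsilon/T_m$ per unit. We define

$$\beta=\frac{\epsilon}{k_BT},\qquad \gamma=\frac{\epsilon+\epsilon_f}{k_BT},\qquad \delta=\frac{3\epsilon\,\Delta T}{k_BTT_m},\qquad \Delta T=T_m-T .$$

For a layer $g$ with $n(g)$ stems, let

$$|g|=\sum_xg(x),\qquad \|g-h\|=\sum_x|g(x)-h(x)|,\qquad \nabla g=\tfrac12\sum_x|g(x)-g(x-1)|.$$

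Its thickness is $l=|g|/W$, and $\max g-\min g\le\nabla g$. The flat layer of height $j$ is written $[j]$. A configuration $\omega$, containing $v(\omega)$ units, has Boltzmann weight

$$\pi(\omega)=\prod_nM(h_{n-1},h_n),\qquad M(h,g)=e^{\delta|g|-\gamma n(g)-\beta\nabla g-\beta|(g-h)_+|}.\tag{1}$$

A layer is *complete* if it has $W$ stems. Every configuration consists of complete layers followed by a *front* of incomplete ones. If the front is empty we call the crystal *even*.

The rates obey detailed balance with respect to $\pi$. Sadler and Gilmer take the attachment rate $k^+$ to be constant. We let it depend in any way, within fixed positive bounds, on which neighbours of the added unit are occupied.

Throughout, $\delta>0$ is sufficiently small and

$$\theta\equiv e^{-\gamma}\coth\frac\beta4<1,\qquad 2\le W\le\frac{c_0\log(1/\delta)}{\log B},\qquad B\equiv\frac{\coth(\beta/4)}{1-\theta}.\tag{2}$$

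The parameters mainly used in Ref. 4, $\beta=\gamma=2$ at $T_m$, give $\theta\approx0.29$. We treat $\beta$ and $\gamma$ as fixed. The estimates are locally uniform in them, and so apply as $T\to T_m$.

The constants $c,C$ are independent of $\delta$, and also of $W$ unless $W$ is said to be fixed. The letter $A$ denotes a quantity $C(WB^W)^k$, with a numerical exponent $k$ that may change from line to line. We choose the numerical constant $c_0$ so that each of the finitely many $A$'s below is at most $\delta^{-1/20}$.

**The fold surface.** For $h,g\in\mathbb Z^W$ and $|q|<\beta/2$, let

$$S_q(h,g)=e^{-\gamma W-\beta\nabla g-\frac\beta2\|g-h\|+q(|h|-|g|)} .$$

For complete layers,

$$M(h,g)=S_q(h,g)\,e^{\delta|g|}\,e^{(\beta/2-q)(|h|-|g|)}.\tag{3}$$

A *shape* is a layer up to vertical translation. The sum of $S_q(h,g)$ over translates of $g$ is at most $C_qe^{-\gamma W-\beta\nabla g}$. Hence $S_q$ is a compact operator on bounded functions of the shape. We write its spectral radius as $e^{-Wf(q)}$. By finite-rank approximation, this is also the growth rate of paths between flat shapes. The function $f$ is even and concave, and tends to $-\infty$ as $q\to\beta/2$. We put

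$$\sigma=f(0),\qquad l_{\min}=\sigma/\delta .\tag{4}$$

This is the minimum stable thickness with the entropy of the fold surface included. Row sums and diagonal elements give $-\log\theta\le\sigma\le\gamma$, so $e^{(\gamma-\sigma)W}\le A$.

If $\varphi$ is the positive eigenfunction of $S_0$, then $P(h,g)=e^{\sigma W}S_0(h,g)\varphi(g)/\varphi(h)$ is the Markov chain of the free surface. On shapes it is reversible. Its symmetrized kernel is positive and Hilbert-Schmidt, so it has a spectral gap. With

$$X(h,g)=\nabla g+\|g-h\|,$$

the same Hilbert-Schmidt bound gives $\mathbb E_Pe^{cX}\le e^{CW}$ in equilibrium.

The gap provides a square-integrable function $\chi$ of the shape for which $l+\chi$ is a martingale. We denote the variance of its increments by $2D_W$. It is positive because the step $[j]\to[j+1]$ is possible. By the martingale central limit theorem, the thickness under $P$ diffuses with diffusion constant $D_W$.

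**Dismantling.** Each move is an edge between two configurations. Its conductance $c_e$ is $k^+$ times the weight of the smaller one. For $\kappa\ge0$ we define the energy

$$\mathcal E_\kappa(F)=\sum_ec_e(\Delta_eF)^2+\kappa\sum_\omega\pi(\omega)F(\omega)^2 ,$$

where $\Delta_eF$ is the difference of $F$ across $e$. To *dismantle* a crystal, we repeatedly shorten the tallest stem of its outermost layer, taking the largest $x$ in a tie.

We need two bounds, valid for $0\le a\le c/W^2$. Firstly, on any layer,

$$\sum_{\rm fronts}\Big(\prod M\Big)e^{av}\le A.\tag{5}$$

An incomplete layer has $|g|\le W\nabla g$, so its volume factor is absorbed by replacing $\beta$ with $\beta'=\beta-(\delta+a)W$. We drop the overhang factor and sum over the increments $g(x)-g(x-1)$ at occupied sites. Each stem then contributes at most $\theta'=e^{-\gamma}\coth(\beta'/4)$. Summing over the $N_x$ gives $(1-\theta')^{-W}\le A$.

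Secondly, let $g'$ be a layer of maximum height $t\ge0$. The layers $g$ with $\min g=j$ that dismantle through $g'$ satisfy

$$\sum_gM(h,g)e^{a(|g|-|g'|)}\le A\,e^{(\delta+a)W(j-t)_+}M(h,g').\tag{6}$$

Such a $g$ consists of $g'$, a set $Y$ of units at level $t$ to the right of those in $g'$, and the part $(g-t)_+$. (If $t=0$, then $Y$ is empty.) Since $\nabla$ is additive over levels,

$$\nabla g\ge\nabla g'+\nabla 1_Y+\nabla(g-t)_+-2.$$

Summing over the increments of $1_Y$ and of $(g-t)_+$ proves Eq. (6).

Now dismantle each $\omega$ in some set down to a configuration $\omega^*$. The inequality $(\sum_\ell x_\ell)^2\le2\sum_\ell\ell^2x_\ell^2$ gives

$$\sum_\omega\pi(\omega)[F(\omega)-F(\omega^*)]^2\le C\,\Gamma\,\mathcal E_0(F),\qquad \Gamma=\sup_e\sum_{\omega\text{ using }e}\frac{\ell^2\pi(\omega)}{c_e}.\tag{7}$$

Here $\ell$ is the position of $e$ on the path from $\omega$, and only the edges used need be kept in $\mathcal E_0$. By Eqs. (5) and (6), $\Gamma\le A$ if we remove the front. The same is true if we then also flatten the last complete layer to its minimum height.

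## III. RESULTS

### A. Convergence to the steady state

*Under conditions (2), there is a constant $G>0$ such that $N_x(t)/t\to G$ almost surely in every row. The law of the final layers $(h_n,h_{n+1},\dots)$ converges to a stationary ergodic law $\rho$, with finite mean thickness $\bar l_{\rm bulk}$. Neither $G$ nor $\rho$ depends on the seed or on the initial crystal.*

We first show that the crystal is often even. If the factor $e^{\delta v}$ is removed, $n$ complete layers have total weight at most $e^{\beta|h_0|/2}\theta^{Wn}$, by Eq. (3). Together with Eq. (5), this shows that $e^{-\delta v}\in\ell^2(\pi)$. Equations (5) and (7) also give

$$\sum\pi F^2\le A\Big[\mathcal E_0(F)+\sum_{\rm even}\pi F^2\Big].$$

Let $t_{\rm e}$ be the time spent in even crystals up to time $t$. The Feynman-Kac formula yields

$$\mathbb E\,e^{-t_{\rm e}-\delta v(\omega_t)}\le\text{const}\cdot e^{-t/A}.$$

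By the Borel-Cantelli lemma, $t_{\rm e}+\delta v(\omega_t)\ge t/2A$ for all large $t$. Since eventually $v(\omega_t)\le CWt$, and $\delta W\ll1/A$, we obtain $t_{\rm e}\ge t/4A$.

The dynamics is transient, because the path that adds flat layers higher than $\gamma/\delta$ has finite resistance. The expected time spent at $\omega$ is therefore at most a constant times $\pi(\omega)$. By Eq. (5), the first layer is eventually complete for ever. The configurations in which it is complete form a connected set. Hence a layer $[1]$ on a seed $[1]$ has a positive probability of never becoming incomplete.

Call a jump a *renewal* if it produces an even crystal ending in two layers $[1]$, and the outer one never again becomes incomplete. A later renewal guarantees the remainder of this condition for any earlier one. The pieces of trajectory between renewals are therefore independent, and have a law that does not involve the initial crystal.

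From any even crystal, $2W$ specified attachments lead to a renewal within unit time, with a probability bounded below. Lévy's zero-one law then gives infinitely many renewals. Their expected number grows linearly in $t$, so the mean duration of a piece is finite. Its mean numbers of units and layers are then finite too, and a piece can consist of exactly one layer. The renewal theorem and the law of large numbers give the result. They also give $v(\omega_t)/t\to GW\bar l_{\rm bulk}$.

### B. Mechanism of thickness selection

Let $M_L$ be the restriction of $M$ to layers with all lengths in $\{1,\dots,L\}$, and let $\lambda_L$ be its largest eigenvalue. Define $L_c$ as the least $L$ with $\lambda_L\ge e^\delta$. This is essentially the lowest ceiling under which growth is thermodynamically possible. Equation (3) gives $L_c>l_{\min}$, and Appendix A gives $L_c\le l_{\min}+C\delta^{-1/3}$.

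We shall show that a layer slightly above this ceiling must dissipate free energy. For use in Sec. III D we treat two cases together:

- $L=L_c$, $\lambda=\lambda_L$ and $\kappa_L=0$, with $u$ the positive right eigenvector of $M_L$;
- $L=\lfloor l_{\min}-\delta^{-1/2}\rfloor$, $\lambda=e^\delta$ and $u=\kappa_L\sum_{n\ge0}\lambda^{-n}M_L^n1$.

We normalize by $u([L])=1$, which defines $\kappa_L$ in the second case. In both cases $u=\lambda^{-1}M_Lu+\kappa_L$. Since $M(h,g)$ increases with $h$, we have $u\le1$. Put

$$L^*=L+mk_0,\qquad m=\lceil CW\rceil,\qquad k_0=\lceil2\log_2(1/\delta)\rceil .$$

**Growth from a thick layer.** Let $\zeta$ be an even crystal whose last layer has minimum at least $L^*$. We claim that, for $\kappa\ge\kappa_L$ and $F\in\ell^2(\pi)$,

$$\pi(\zeta)F(\zeta)^2\le Ae^{\gamma W}\delta^{-1}\mathcal E_\kappa(F).\tag{8}$$

Only configurations obtained by adding to $\zeta$ new layers of height at most $L^*$ are needed on the right.

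Let $Z_{\rm ring}=\sum_{\rm shapes}e^{-\beta\nabla g}$. A row sum of $S_0$ gives $e^{-\sigma W}\le Ce^{-\gamma W}Z_{\rm ring}$. If $m/W$ is large, shapes with $\nabla g\le m/2$ carry at least half of $Z_{\rm ring}$. Each of them fits into a band of height $m$ in at least $m/2$ ways. In the absence of overhangs, the layers in any such band above $L$ therefore have total weight at least $cm\ge2$.

We continue $\zeta$ at random as follows.

1. For $k\le k_0$, draw the $k$th layer from the band $[L^*-km,L^*-(k-1)m]$, in proportion to its weight. The bands descend, so nothing overhangs.
2. Add the layer $[L]$, whose weight is at least $1/A$.
3. Thereafter pass from $h$ to $g$ with probability $M_L(h,g)u(g)/[\lambda u(h)]$, or stop with probability $\kappa_L/u(h)$.

A continuation $\xi$ by $k$ layers has probability at most $\varepsilon_k\pi(\xi)/\pi(\zeta)$. Here $\varepsilon_k=2^{-k}$ for $k\le k_0$, and $\varepsilon_k=A\delta^2e^{-\delta(k-k_0)}$ afterwards. The probability of stopping at $\xi$ is at most $A\delta^2\kappa_L\pi(\xi)/\pi(\zeta)$.

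Build each layer by reversing its dismantling, and let $j_e$ be the probability of using the edge $e$. By Eq. (6), in layer $k$

$$j_e/c_e\le Ae^{\gamma W}\varepsilon_km_k/\pi(\zeta).$$

Here $m_k$ counts the possible minima of the layer, and is $m+1$ in the bands and $L$ afterwards. The $j_e$ in one layer sum to at most $WL^*$, and $\sum_k\varepsilon_km_k\le A$. Hence $\sum_ej_e^2/c_e\le Ae^{\gamma W}/[\delta\,\pi(\zeta)]$.

For finitely supported $F$, the value $F(\zeta)$ is the expected sum of its decrements along the path, plus its expected value on stopping. The Cauchy-Schwarz inequality gives Eq. (8), which extends to $\ell^2(\pi)$ by approximation.

**Dissipation at a thick layer.** Start from the bare seed, and observe the crystal at an independent exponential time of rate $\kappa>0$, with $\kappa\ge\kappa_L$. Write the probability of seeing $\omega$ as $\kappa\pi(\omega)V(\omega)$. Then $V$ is the voltage produced by a unit current at the seed, when each $\omega$ is earthed through a conductance $\kappa\pi(\omega)$. By transience, $\mathcal E_\kappa(V)=V(\text{seed})$ is bounded uniformly in $\kappa$.

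Fix an even crystal $\xi$ with last layer $h$. For $s\ge1$, let $\Omega_s$ be the set of configurations that begin with $\xi$ and whose next layer has minimum at least $s$. We use three quantities:

- $I_s$, the probability of observing $\Omega_s$, which equals the current into it and decreases with $s$;
- $E_s$, the part of $\mathcal E_\kappa(V)$ due to the points of $\Omega_s$ and the edges touching it;
- $d_s=E_s-E_{s+1}-\sum_{\min g=s}E_1(\xi g)$, where $\xi g$ is $\xi$ followed by the complete layer $g$.

The energies $E_1(\xi g)$ come from disjoint sets of edges and points, so $d_s\ge0$. The sum $d=\sum_sd_s$ is the energy that is not passed on to the next layer. We also put $V_s=V(\xi[s])$ and $y_s=e^{\delta Ws-\gamma W}$. Then

$$I_s^2\le A\,\pi(\xi)\,y_s\,d_s,\tag{9}$$

$$E_s\le V_{s-1}I_s+A(d_{s-1}+d_s)\qquad(s\ge2),\tag{10}$$

$$\pi(\xi)(V_s-V_{s-1})^2\le Ay_s^{-1}(d_{s-1}+d_s)\qquad(2\le s\le\min h),\tag{11}$$

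$$\pi(\xi)V_s^2\le Ae^{\gamma W}\delta^{-1}y_s^{-1}(E_s-E_{s+1})\qquad(L^*\le s\le\min h).\tag{12}$$

To see this, consider an edge entering $\Omega_s$. Its outer end consists of $\xi$, a layer with a unique minimum $s-1$, and a front. These edges are counted in $d_s$, and by Eqs. (5) and (6) their total conductance is at most $A\pi(\xi)y_s$. The Cauchy-Schwarz inequality gives Eq. (9).

By Green's identity, $E_s$ is the sum over the same edges of the current times the voltage at the outer end. Replacing that voltage by $V_{s-1}$ costs at most $(Ad_{s-1}d_s)^{1/2}$, by Eq. (7). This proves Eq. (10). Equation (11) follows from the path of $W$ edges between $\xi[s-1]$ and $\xi[s]$. Equation (12) is Eq. (8) with $\zeta=\xi[s]$.

Suppose now that $\min h\ge L^*$, and let $s_1=\lceil l_{\min}/2\rceil$. Averaging Eq. (9) over the levels up to $s_1/W$ gives

$$I_s^2\le A\,\pi(\xi)\,\delta e^{-\gamma W}d\qquad(s\ge s_1).\tag{13}$$

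We have $y_{L^*}\ge1/A$ and $\sum_sy_s^{-1}\le e^{\gamma W}/\delta$. Equation (12) at $L^*$ and Eq. (11) therefore give $\pi(\xi)V_{s_1-1}^2\le Ae^{\gamma W}\delta^{-1}E_1$. Substituting in Eq. (10), we find

$$E_{s_1}\le A\sqrt{d\,E_1}.\tag{14}$$

We also need the decay of $E_s$ above $L^*$. Let $r=\lfloor\delta^{-1/2}\rfloor$, take $L^*+r\le s\le\min h$, and put $Q_s=E_{s-r}-E_{s+1}$. Averaging Eq. (12) over the $r$ levels below $s$, and using Eq. (11), gives

$$\pi(\xi)V_{s-1}^2\le Ae^{\gamma W}\delta^{-1/2}y_s^{-1}Q_s .$$

Equations (10) and (13) then yield

$$E_{s+1}\le\delta^{1/2}e^{-\delta W(s-L^*)}E_1+AQ_s .$$

If $W$ is fixed, we may instead average Eq. (9) over the same $r$ levels, which gives $E_{s+1}\le CQ_s$. We move the term $E_{s+1}$ in $Q_s$ to the left and iterate. Since $\delta Wr\ll1/A$, the result for $L^*\le s\le\min h$ is

$$E_s\le CE_1\Big[\delta^{1/2}e^{-\delta W(s-L^*)}+e^{-\delta^{1/2}(s-L^*)/A}\Big].\tag{15}$$

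For fixed $W$ the first term is absent and $A$ is a constant.

These bounds can be combined in one inequality. Let $p=1/A$ be sufficiently small, and define

$$U(h,g)=\big[p+b\,\delta W(\min h-L^*)\big]1_{\{\min h\ge L^*\}}-5\delta W\|g-h\| .$$

In general $b=1$, and for fixed $W$ we may also take $b=2$. We claim that

$$\sum_ge^{U(h,g)}E_1(\xi g)\le E_1(\xi).\tag{16}$$

If $\min h<L^*$ this is immediate, since $U\le0$. Otherwise put $s=\min(\min h,\min g)$, so that

$$U\le U_s\equiv p+b\,\delta W(s-L^*)-(5-b)\,\delta W(\min h-s).$$

We have $U_s\le-p$ for $s<s_1$, and $U_s\le p$ for $s\le L^*$. Let $E'\le E_{s_1}$ be the sum of $E_1(\xi g)$ over $\min g\ge s_1$. Summation by parts bounds the left side of Eq. (16) by

$$e^{-p}(E_1-d-E')+e^pE'+5\delta W\sum_{L^*<s\le\min h}e^{U_s}E_s .$$

Either $E'\le E_1/3$, or Eq. (14) gives $d\ge E_1/A$. In both cases the first two terms total at most $(1-p/4)E_1$. By Eq. (15), the last term is at most $A\delta^{1/2}E_1\le pE_1/4$. This proves Eq. (16).

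Finally we iterate Eq. (16) and apply Eq. (9) with $s=1$. Summing over even crystals of $n$ layers, we obtain

$$\sum_\xi\frac{I_1(\xi)^2}{\pi(\xi)}\exp\sum_{k=1}^nU(h_{k-1},h_k)\le\text{const},\tag{17}$$

uniformly in $n$ and $\kappa$. The same inequality holds with $U$ replaced by zero.

### C. Effect of the width on the thickness

*Under conditions (2), $\bar l_{\rm bulk}\ge l_{\min}$. For every $R>0$,*

$$\rho\big(|l-l_{\min}|>R\,\delta^{-1/3}\big)\le C/R+\delta^{1/2}.\tag{18}$$

*If $\beta\ge10$ and $W\ge3\beta^{-1}\log(1/\delta)$, then $\delta^{-1/3}$ can be replaced by $W^3=O(\log^3(1/\delta))$.*

*If $W$ is fixed, put $w=(D_W/(W\delta))^{1/3}$, and let $-a_1=-2.338\ldots$ be the first zero of the Airy function. As $\delta\to0$, the law of $y=(l-l_{\min})/w$ converges to the density ${\rm Ai}(-y)^2/{\rm Ai}'(-a_1)^2$ on $y<a_1$, and*

$$\bar l_{\rm bulk}-l_{\min}\sim\frac{a_1}{3}\Big(\frac{D_W}{W\delta}\Big)^{1/3}.\tag{19}$$

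The range of widths in the second statement is compatible with conditions (2) for all large $\beta$, because $B\to1$.

To prove these results, take $L=L_c$ and let $\kappa\to0$. Then $I_1(\xi)$ tends to the probability $\mu(\xi)$ that the final crystal begins with $\xi$. By Eq. (17) and the Cauchy-Schwarz inequality,

$$\sum_\xi\mu(\xi)\big[e^{\sum U}\rho(\xi)/\pi(\xi)\big]^{1/2}\le\text{const}.$$

Hence, $\mu$-almost surely, the logarithm of the bracket is at most $o(n)$.

For the seed $[1]$, both $\mu$ and $\rho$ give positive probability to a renewal piece starting at the first layer. They are therefore not mutually singular. We can thus apply the ergodic theorem for $\rho$, together with the fact that $-n^{-1}\log\rho(\xi)$ tends almost surely to the entropy per layer, $H$ [14]. That theorem requires a single layer to have finite entropy, which follows from $\bar l_{\rm bulk}<\infty$. Writing $\langle\cdot\rangle$ for averages under $\rho$, we find

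$$\langle U\rangle\le H+\langle\log M\rangle=\delta W(\bar l_{\rm bulk}-l_{\min})-\Phi .\tag{20}$$

Here $\Phi=-H-\langle\log S_0\rangle-\sigma W\ge0$ is the relative entropy per layer of $\rho$ with respect to $P$. With $U$ replaced by zero, Eq. (20) is the ordinary second law, and gives $\bar l_{\rm bulk}\ge l_{\min}$.

Gibbs' inequality gives $H\le\beta\langle X\rangle/4+CW$, and therefore $\langle X\rangle\le C(\Phi+W)$. Put $\Lambda=L^*-l_{\min}$, so that $W\le\Lambda\le C\delta^{-1/3}$. Insert $\bar l_{\rm bulk}\le\langle\min h\rangle+\langle\nabla h\rangle$ in Eq. (20). This first shows that $\Phi\le1$ and $\langle X\rangle\le CW$, and then that

$$\Phi+p\,\rho(\min h\ge L^*)+\delta W\big\langle(L^*-\min h)_++(b-1)(\min h-L^*)_+\big\rangle\le\delta W(\Lambda+CW).\tag{21}$$

Thus at most a fraction $\delta^{1/2}$ of the layers have $\min h\ge L^*$. Markov's inequality gives $\rho(|l-l_{\min}|>R\Lambda)\le C/R+\delta^{1/2}$. Equation (18) and its refinement follow from the bounds on $L_c$ in Appendix A.

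Now fix $W$, take $b=2$, and put $z=(L^*-l)/w$. Dividing Eq. (21) by $\delta Ww=D_W/w^2$ and using Appendix A, we have

$$w^2\Phi/D_W+\langle|z|\rangle\le\Lambda/w+o(1)\le a_1+o(1).\tag{22}$$

The laws of $z$ and of the shape are therefore tight. By Eq. (21), any limiting law $\nu$ of $z$ is supported on $[0,\infty)$.

Given one layer, the relative entropy of the next $n$ layers is on average at most $n\Phi$. Take $n=\lfloor tw^2/D_W\rfloor$, so that under $P$ the increment of $z$ becomes Gaussian with variance $2t$. For smooth $F$ of compact support, apply Gibbs' inequality to $F(z_n)-F(z_0)$, whose mean under $\rho$ is zero. Letting $\delta\to0$ along the subsequence, and then $t\to0$, gives

$$\liminf w^2\Phi/D_W\ge-\int(F''+F'^2)\,d\nu .$$

The supremum of the right side is $\int\psi'^2$ if $\nu=\psi^2dz$ with $\psi\in H^1(\mathbb R)$, and is infinite otherwise [15]. Hence $\psi(0)=0$ and $\int_0^\infty(\psi'^2+z\psi^2)\le a_1$.

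However, $a_1$ is the lowest Dirichlet eigenvalue of $-\partial_z^2+z$ on the half-line. It follows that $\psi\propto{\rm Ai}(z-a_1)$, and that Eq. (22) is asymptotically an equality. Consequently $\Lambda/w\to a_1$, and $\langle z\rangle\to\int z\psi^2=2a_1/3$ by the virial theorem. Since $y=\Lambda/w-z$, the proof is complete.

### D. The entropic barrier

*For each fixed $W\ge2$,*

$$\lim_{\delta\to0}\delta\log G=-WK_W,\qquad K_W=\frac{\beta\sigma}{2}-\int_0^{\beta/2}\max\{f(q),0\}\,dq .\tag{23}$$

*Moreover $c\le K_W\le\beta\gamma/2$, with $c>0$ independent of $W$.*

The proof compares $1/G$ with the total weight of the tapered edges. Let $\eta=\sigma/(J+1)$ for a large integer $J$, and call a layer *thin* if $\delta\min g\le\sigma-\eta$. Let $Z_\eta$ be the sum of $(\prod M)e^{\delta^2v}$ over finite sequences of complete thin layers, with the supremum taken over the layer on which they grow. Appendix B proves the bounds on $K_W$. For $L=\lfloor l_{\min}-\delta^{-1/2}\rfloor$, it also shows that

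$$\liminf_{\delta\to0}\delta\log(1/\kappa_L)\ge WK_W,\qquad\limsup_{\delta\to0}\delta\log Z_\eta\le WK_W+C\eta .\tag{24}$$

For the upper bound on $G$, use Eq. (17) with this $L$, with $\kappa=\kappa_L$ and with $b=1$. We have $\delta|g|-U\le\delta W(L^*+6X)$. By convexity, the spectral radius of $S_0e^{6\delta WX}$ is at most $e^{-\sigma W+C\delta}$. Since $l_{\min}-L^*\sim\delta^{-1/2}$,

$$\sum_\xi I_1(\xi)\le\text{const}\,\Big[\sum_\xi\pi(\xi)e^{-\sum U}\Big]^{1/2}\le\text{const}\cdot e^{-n\sqrt\delta/4}.$$

The left side is the probability of finding at least $n+1$ complete layers at the exponential time. By Sec. III A it exceeds $\frac12e^{-2\kappa n/G}$ for large $n$. Therefore $G\le8\kappa_L/\sqrt\delta$.

For the lower bound, choose a seed that is not thin. Dismantle each configuration down to the even crystal $\zeta$ that ends with its last non-thin layer. By Eqs. (5) and (6), with $a=\delta^2$, we have $\Gamma\le C\delta^{-5}Z_\eta$. The configurations leading to $\zeta$ have total weight at most $CZ_\eta\pi(\zeta)$.

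Now take $L=L_c$, and add the layer $[L^*+1]$ to $\zeta$. The weights along this path are at least $\pi(\zeta)e^{-C\eta/\delta}$. From there apply Eq. (8) with $\kappa=0$. The layers used in Eq. (8) have height at most $L^*$, so the added layer marks the position of $\zeta$. Each edge is therefore used for at most two crystals $\zeta$. Summing over $\zeta$ and using Eq. (7) gives

$$\sum\pi F^2\le\Theta\,\mathcal E_0(F),\qquad\Theta=Z_\eta e^{C\eta/\delta}.$$

As in Sec. III A, it follows that $\mathbb Ee^{-\delta v(\omega_t)}\le\text{const}\cdot e^{-t/\Theta}$. Hence $\delta GW\bar l_{\rm bulk}\ge1/\Theta$. By Eq. (19), $\delta\bar l_{\rm bulk}\to\sigma$. Equation (24) now gives Eq. (23) on letting $\eta\to0$.

## IV. CONCLUSION

We have proved that the three-dimensional SG model has a unique attracting steady state under conditions (2). Equation (21) gives a quantitative form of the two constraints identified by Doye and Frenkel. The second law keeps the mean thickness from falling below $l_{\min}$. A layer a little above $L_c$ can be followed by many thinner layers without any overhang. Growth from it is therefore irreversible, and dissipates more free energy than the steady state can supply to more than a small fraction of its layers.

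Lateral interactions have two effects that a slice cannot show. Firstly, the barrier at small supercooling is of order $W/\Delta T$. The constant in the growth-rate law is therefore, in this limit, a property of the periodic box as well as of the material. Secondly, when the interactions are strong, a width of order $\log(1/\Delta T)$ is enough to remove the $\Delta T^{-1/3}$ excess from the thickness of a typical layer.

Our results do not cover the limit $W\to\infty$ at fixed supercooling. The obstacle is the factor $B^W$ in the path estimates. For growing $W$ we have also bounded only the typical thickness from above, and not its mean.

## APPENDIX A: CALCULATING $L_c$

We show that $L_c-l_{\min}$ is at most $C\delta^{-1/3}$ in general, at most $(a_1+o(1))w$ for fixed $W$, and at most $CW^3$ for the wide crystals of Sec. III C.

**Variational bounds.** The matrix $M_L$ is similar to a restriction of $Pe^{\delta|g|-\sigma W}$. In the scalar product that makes $P$ symmetric,

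$$\lambda_L\ge\frac{(\psi,P\psi)}{(\psi,e^{\sigma W-\delta|h|}\psi)}$$

for any $\psi$ supported on allowed layers. Take $w$ of order $\delta^{-1/3}$, $L=l_{\min}+O(w)$ and

$$\psi=\Psi\big((L-\hat l)/w\big)\,1_{\{\nabla h\le\sqrt w\}},\qquad\hat l=l+\chi' .$$

Here $\Psi$ is smooth, normalized and compactly supported in $(0,\infty)$, and $\chi'$ is a finitely supported function of the shape. The cutoff on $\nabla h$ causes a negligible relative error $e^{CW-c\sqrt w}$. Expanding the quotient gives

$$\log\lambda_L\ge\delta W(L-l_{\min})-(1+o(1))\Big[\frac{\mathbb E_P(\Delta\hat l)^2}{2w^2}\int\Psi'^2+\delta Ww\int z\Psi^2\Big].$$

With $\chi'=0$ we have $\mathbb E_P(\Delta l)^2\le\mathbb E_PX^2/W^2\le C$, and the first bound follows. For the second, take $w$ as in Sec. III C, and let $\chi'\to\chi$ and $\Psi\to\text{const}\cdot{\rm Ai}(z-a_1)$.

**Wide crystals.** Consider the free surface on a cylinder of $n=\lceil1/\delta\rceil$ layers, with free ends and with heights taken up to a common translation. The weight is $e^{-\gamma Wn}$ times $e^{-\beta/2}$ for each unit of height difference between neighbours. Comparison with the row sums of $S_0^n$ shows that the partition function satisfies $Z_n\ge ce^{-\sigma Wn}$.

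Let $\mathcal A$ be a connected set of sites with connected complement and $\ell$ boundary bonds. Such sets correspond to simple closed paths in the planar dual, so there are at most $CnW^34^\ell$ of them. Lowering $\mathcal A$ by $k$ shows that the height drops by at least $k$ across all its boundary bonds with probability at most $e^{-\beta k\ell/2}$. The probability that this happens for some $\mathcal A$ with $k\ell\ge W$ is at most $CnW^3(4e^{-\beta/2})^W$. This tends to zero for $\beta\ge10$ and $W\ge3\beta^{-1}\log(1/\delta)$.

Suppose that it does not happen, and fix a highest and a lowest site. For each level $t$ with $\min h<t\le\max h$, take the component of $\{h\ge t\}$ containing the highest site. Add to it every component of its complement that does not contain the lowest site. The resulting sets $\mathcal A_t$ are nested. Each has $\ell<W$, and each occurs for fewer than $W$ levels.

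Since $\ell<W$, some row is uncut. The side not containing that row meets fewer than $W$ layers, and so has at most $W^2$ sites. There are therefore at most $2W^2$ distinct sets $\mathcal A_t$, and the range of heights is at most $2W^3$.

Let $\lambda'$ be the largest eigenvalue of $S_0$ restricted to a band of this height. We have shown that $Z_n/2\le(2W^3+1)^W\lambda'^{\,n-1}$. Hence

$$\log\lambda_L\ge\delta W(L-2W^3)+\log\lambda'\ge\delta W(L-l_{\min}-2W^3-C\log W),$$

which gives the third bound.

## APPENDIX B: CALCULATING THE WEIGHT OF THE TAPERED EDGE

For $0\le s\le\sigma$, let $q(s)$ be the least nonnegative solution of $f(q)=s$. Then

$$K_W=\int_0^\sigma[\beta/2-q(s)]\,ds .$$

In this appendix $s_j=j\eta$. We keep $W$ and $\eta$ fixed while $\delta\to0$.

**Upper bound on $Z_\eta$.** Thin layers with $\nabla g>\delta^{-1/2}$ have total weight less than $1/2$, so an initial run of them contributes a factor of at most two. The first other layer contributes at most $C/\delta$, and lies below $h_0=[\lfloor\sigma/\delta\rfloor]$. By monotonicity of $M$, we may suppose that the remaining layers $h_1,\dots,h_n$ grow on $h_0$.

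Let $j(k)$ be the least $j\ge1$ such that $\delta\min h_i\le s_j$ for all $i\ge k$. Put $j(0)=J$ and $j(n+1)=0$. The sequence $j(k)$ is nonincreasing. For layer $k$ we use Eq. (3) with $q=q(s_{j(k)+1})$, and we write $\alpha_j=\beta/2-q(s_{j+1})$ and $\alpha_0=0$. The last factors in Eq. (3) have total exponent

$$\alpha_J|h_0|-\sum_{k=0}^n(\alpha_{j(k)}-\alpha_{j(k+1)})|h_k| .$$

Whenever $j(k+1)<j(k)$, we have $\delta|h_k|\ge Ws_{j(k)-1}$. The exponent is therefore at most

$$\frac W\delta\Big[\alpha_J\sigma-\sum_{j=1}^J(\alpha_j-\alpha_{j-1})s_{j-1}\Big]=\frac W\delta\Big[2\eta\alpha_J+\eta\sum_{j=1}^{J-1}\alpha_j\Big]\le\frac W\delta(K_W+C\eta).$$

The remaining factors for the layers with $j(k)=j$ are bounded by the kernel $S_{q(s_{j+1})}e^{(1+\delta)Ws_j+2\delta W\nabla g}$. This converges in norm to an operator of spectral radius $e^{-W\eta}<1$. Each of the $J$ resulting geometric series stays bounded, which proves the second part of Eq. (24).

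**Lower bound on $1/\kappa_L$.** Begin with the layer $[\lfloor s_J/\delta\rfloor]$, whose weight is bounded below. We descend in stages $j=J-1,\dots,1$, stopping stage $j$ on passing the height $s_j/\delta$.

In stage $j$, give a block of $n$ layers between two flat layers the weight $\big(\prod S_0\big)e^{nW(s_j-\eta/2)}$. These weights sum to less than one. If each is multiplied by $e^{qW\Delta}$, where $\Delta$ is the descent of the block, then at $q=q(s_{j-1})$ the sum grows exponentially with $n$.

We can therefore choose $n$, a finite set of blocks, and $0<q'\le q(s_{j-1})$ such that the tilted weights sum to exactly one. By convexity in $q$, they define a random walk with positive mean descent. With probability tending to one, this walk completes the stage without exceeding $L$.

All its layers satisfy $\delta|g|-\delta\ge W(s_j-\eta/2)$. By Eq. (3), the contribution of a path to $1/\kappa_L$ is thus at least its probability times $c\,e^{(\beta/2-q')W\eta/\delta}$. Multiplying over the stages and letting $\eta\to0$ proves the first part of Eq. (24).

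**Bounds on $K_W$.** The upper bound follows from $\sigma\le\gamma$. For the lower bound, put $\sigma_*=-\log\theta>0$ and $c_1=\frac12\log[\coth(\beta/4)/\coth(\beta/2)]>0$.

In a row sum of $S_0$, drop one lateral bond and sum over the sites in turn. By the Cauchy-Schwarz inequality, $W-1$ of them contribute at most $\coth(\beta/2)$ each. The last contributes $\coth(\beta/4)$. Hence $\sigma\ge\sigma_*+c_1$ for all $W\ge2$.

Next restrict successive layers to descending bands of height $m$. This gives

$$f(q)\le\gamma-\log z_m+(\beta/2-q)m ,$$

where $z_m$ is the largest eigenvalue of the matrix $e^{-\beta|i-j|/2}$, $0\le i,j\le m$. Since $z_m\to\coth(\beta/4)$, we can choose a large $m$, independent of $W$, with $\gamma-\log z_m\le\sigma_*+c_1/3$. Then $\beta/2-q(s)\ge c_1/(3m)$ for $s\ge\sigma_*+2c_1/3$, and so $K_W\ge c_1^2/(9m)$.
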